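\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Free boundary minimal surfaces in large spherical caps\\ and their Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an embedded free boundary minimal surface of genus zero with $\beta\geq3$ boundary components in the round three-dimensional hemisphere has Morse index at least $\beta+3$. For each $\beta$, the same bound holds in all strictly convex caps that are close enough to the hemisphere. This disproves, for every $\beta\geq3$, a conjecture of Ko and Shao on the existence of free boundary minimal surfaces with prescribed topology and index at most the first Betti number plus three. We also show that, in all caps close enough to the hemisphere, the only embedded free boundary minimal surfaces of index at most four are totally geodesic discs and rotationally symmetric annuli.
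\end{abstract}

\section{Introduction}

Let $\Sp^3\subset\R^4$ be the unit sphere and, for $0<R\leq\pi/2$, let
\[
B_R:=\{x\in\Sp^3 : x_4\geq\cos R\}
\]
be the cap of radius $R$. All free boundary minimal surfaces in this article are compact, connected and properly embedded, with nonempty boundary. Our main result reads as follows.

\begin{theorem}\label{thm:Main}
Let $\beta\geq3$. There exists $R_0=R_0(\beta)<\pi/2$ such that, for every $R\in(R_0,\pi/2]$, every free boundary minimal surface $\Sigma$ in $B_R$ with genus zero and $\beta$ boundary components satisfies
\[
\ind(\Sigma)\geq\beta+3 .
\]
If $R=\pi/2$, then at least $\beta+3$ eigenvalues of the index form of $\Sigma$ are less than or equal to $-2$, and for $\beta=3$ the index bound is attained.
\end{theorem}

The point of this statement is that it covers \emph{all} surfaces of the given topological type, with no symmetry assumption in the cap. It therefore limits what an existence theorem with index control can assert.

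Ko and Shao \cite{KoShao} constructed three free boundary minimal annuli in any compact three-manifold with nonnegative Ricci curvature and strictly convex boundary. They then conjectured \cite[Conjecture~1.8]{KoShao} that every such manifold contains, for all $\gamma\geq0$ and $\beta\geq2$ with $(\gamma,\beta)\neq(0,2)$, a free boundary minimal surface $\Sigma$ with genus $\gamma$ and $\beta$ boundary components such that
\begin{equation}\label{eqn:KS}
\ind(\Sigma)\leq b_1(\Sigma)+3=2\gamma+\beta+2 .
\end{equation}
Here $b_1$ is the first Betti number. We understand the conjecture in the class of properly embedded surfaces, which is the setting of their min-max theory. For $R<\pi/2$ the cap $B_R$ has positive Ricci curvature and strictly convex boundary, so Theorem~\ref{thm:Main} settles the conjecture in the negative.

\begin{corollary}[Failure of the Ko--Shao conjecture]\label{cor:KS}
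For every $\beta\geq3$ there is a compact three-manifold with sectional curvature one and strictly convex boundary in which no free boundary minimal surface with genus zero and $\beta$ boundary components satisfies \eqref{eqn:KS}.
\end{corollary}

The same tools apply to the free boundary counterpart of Urbano's theorem \cite{Urbano}. The critical catenoid in the Euclidean ball $\B^3$ has index four \cite{Devyver,SmithZhou,Tran}, and it is an open problem whether this property characterizes it \cite[Open Question~6]{Li}. Its analogues in spherical caps also have index four \cite{Medvedev}. In large caps we obtain the converse, with no assumption on the topology.

\begin{theorem}[Index four in large caps]\label{thm:Four}
There exists $R_*<\pi/2$ such that, for every $R\in(R_*,\pi/2]$, a free boundary minimal surface in $B_R$ of index at most four is either a totally geodesic disc or a rotationally symmetric annulus.
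\end{theorem}

Both theorems come from two ingredients. Proposition~\ref{pro:Hemisphere} contains the spectral estimates in the hemisphere. Proposition~\ref{pro:Compactness} is a compactness result as $R\to\pi/2$. They are combined at the end of Section~\ref{sec:Caps}.

Lower bounds for the index in terms of the topology are usually obtained by testing the second variation on the ambient components of harmonic one-forms, as in the work of Ros \cite{RosOneSided} and Savo \cite{Savo}. In strictly convex Euclidean domains this gives $3\ind(\Sigma)\geq 2\gamma+\beta-1$, by results of Sargent \cite{Sargent} and of Ambrozio, Carlotto and Sharp \cite{ACS}. Bounds with such a slope are compatible with \eqref{eqn:KS}. Exact computations of the index of symmetric surfaces, such as those in \cite{KapouleasWiygul,KarpukhinSchulz,TranPrismatic}, leave room for other surfaces with the same topology and smaller index.

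The closest work to ours is that of Carlotto \cite{Carlotto}, who proved that a closed orientable minimal surface of genus $g\geq2$ in $\Sp^3$ has index at least $5+\lceil 2g/3\rceil$. We take from that paper our family of $\R^4$-valued test fields and the identity they satisfy, which is a form of the comparison between energy and area of Ejiri and Micallef \cite{EjiriMicallef}. Our contribution is to choose the parity of these fields so that three of their four components vanish on the boundary. In genus zero, a positive solution of the Dirichlet problem controls those three components. Each field then produces one scalar test function, and no dimensions are lost in the count. We gain three more dimensions by adjoining the horizontal components of the normal, in the spirit of \cite{Carlotto} and of Filonov's comparison between Dirichlet and Neumann eigenvalues \cite{Filonov}.

The compactness argument follows the scheme of Choi and Schoen \cite{ChoiSchoen} and of Fraser and Li \cite{FraserLi}. The theorem in \cite{FraserLi} cannot be quoted directly, because the boundary of $B_R$ becomes minimal in the limit and the surfaces might collapse onto it.

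\begin{remark}[Closed surfaces with a reflection symmetry]
Let $M\subset\Sp^3$ be a closed embedded minimal surface of genus $g\geq2$. Suppose that $M$ is invariant under the reflection through a great sphere which cuts it into two halves of genus zero. Each half has $g+1$ boundary components, so Theorem~\ref{thm:Main} provides $g+4$ even negative directions. One component of the normal provides an odd one. Hence $M$ has index at least $g+5$, which improves on \cite{Carlotto} within this class for every $g\geq3$.
\end{remark}

\begin{remark}[Scope of the results]
The radii $R_0(\beta)$ and $R_*$ come from a compactness argument and are not explicit. We do not decide whether \eqref{eqn:KS} can be achieved in the particular case of $\B^3$, nor do we solve the index four problem there.
\end{remark}

\section{Index bounds in the hemisphere}\label{sec:Hemisphere}

\paragraph{General setup.}
Let $\Sigma$ be a free boundary minimal surface in $B_R$. Since $B_R$ is a ball, $\Sigma$ is orientable and two-sided. We regard the position vector $x$, the unit normal $\nu$ and all tangent vector fields as maps into $\R^4$, and we use subscripts for their components. We write $A$ for the second fundamental form, $K$ for the Gauss curvature and $\eta$ for the outward unit conormal. Minimality gives
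\begin{equation}\label{eqn:basic}
\Delta x=-2x,\qquad \Delta\nu=-|A|^2\nu,\qquad K=1-\tfrac12|A|^2 .
\end{equation}
The index and the nullity of $\Sigma$ are those of the quadratic form
\[
Q(u):=\int_\Sigma\Bigl(|\nabla u|^2-(|A|^2+2)u^2\Bigr)-\cot R\int_{\partial\Sigma}u^2,\qquad u\in H^1(\Sigma).
\]
For the rest of this section $R=\pi/2$. We then set
\begin{equation}\label{eqn:q}
q(u):=\int_\Sigma\bigl(|\nabla u|^2-|A|^2u^2\bigr),\qquad\text{so that}\qquad Q(u)=q(u)-2\int_\Sigma u^2 .
\end{equation}
By the min-max principle, if $q\leq0$ on a subspace of dimension $d$, then $Q$ has at least $d$ eigenvalues less than or equal to $-2$. In particular $\ind(\Sigma)\geq d$.

\paragraph{The double.}
Let $E:=\partial B_{\pi/2}=\Sp^3\cap\{x_4=0\}$ and let $\tau$ be the reflection through $E$. By the reflection principle, $M:=\Sigma\cup\tau(\Sigma)$ is a closed, connected, embedded, real analytic minimal surface. Its genus is $b:=b_1(\Sigma)$.

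The normal extends to $M$ with $\nu\circ\tau=\tau\nu$. Thus $x_i$ and $\nu_i$ are even under $\tau$ for $i=1,2,3$, while $x_4$ and $\nu_4$ are odd. On $\partial\Sigma$ we therefore have $\nu_4=0$ and $\partial_\eta\nu_i=0$ for $i=1,2,3$. Integrating by parts and using \eqref{eqn:basic}, we obtain
\begin{equation}\label{eqn:kernel}
q(u+c\cdot\nu)=q(u)\qquad\text{for all }u\in H^1(\Sigma),\ c\in\R^3\times\{0\}.
\end{equation}

\begin{lemma}[Linear independence]\label{lem:Independence}
Assume $b\geq2$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $c\in\R^4$ and $c\cdot\nu$ vanishes on a nonempty open subset of $M$, then $c=0$.
\item If $a\in\R^3\times\{0\}$ and $(a\cdot x)\nu_4-x_4(a\cdot\nu)$ vanishes on $\Sigma$, then $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the function vanishes on all of $M$, by analyticity.

For (i), differentiation gives $A(c^\top,\cdot)=0$, where $c^\top$ is the part of $c$ tangent to $M$. Since $M$ is not a great sphere, the trace-free form $A$ is nondegenerate on a nonempty open set. There $c$ is parallel to $x$ at every point, which forces $c=0$.

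For (ii), the assumption says that the Killing field $(a\cdot x)e_4-x_4a$ of $\Sp^3$ is tangent to $M$. A closed surface of genus at least two has no nonzero Killing field, so this field vanishes on $M$. If $a\neq0$, its zero set in $\Sp^3$ is only a great circle. Hence $a=0$.
\end{proof}

\paragraph{The vertical component of the normal.}
The assumption on the genus enters through the next lemma. Its nodal line argument is well known; compare \cite{FraserSchoenSharp,KKMS,NaffZhu}. We use the two-piece theorem of Ros \cite{RosTwoPiece}: if $M\subset\Sp^3$ is a closed embedded minimal surface other than a great sphere, then $M\cap\{a\cdot x>0\}$ is connected for every unit vector $a\in\R^4$.

\begin{lemma}[Sign of $\nu_4$ in genus zero]\label{lem:Sign}
If $\Sigma$ has genus zero and is not a disc, then $\nu_4$ has no zeros in the interior of $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $\nu_4(p)=0$ at an interior point $p$, and set $h:=\nu(p)\cdot x$. This function is even and solves $\Delta h=-2h$. It does not vanish identically, because $M$ is not a great sphere. By the two-piece theorem, both sets $M\cap\{\pm h>0\}$ are connected. So are the sets $\Sigma\cap\{\pm h>0\}$, which are their images under the folding map $M\to\Sigma$.

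We have $h(p)=0$ and $\nabla h(p)=0$. Hence the nodal set of $h$ divides a small disc around $p$ into at least four sectors, on which the sign of $h$ alternates \cite{Cheng}. Pick four consecutive sectors. By connectedness there is a closed curve in $(\Sigma\cap\{h>0\})\cup\{p\}$ that passes through $p$ once, from one of the two chosen positive sectors to the other. There is a similar curve for the two negative sectors.

These two curves meet only at $p$, where they cross. Their intersection number modulo two is therefore one, which is impossible on a surface of genus zero.
\end{proof}

\paragraph{Test fields and main estimate.}
Given a smooth function $f$ and a smooth tangent vector field $\alpha$ on $M$, consider the map $V:=fx+\alpha\colon M\to\R^4$. We will use the identity
\begin{equation}\label{eqn:EM}
\sum_{i=1}^4\int_M\bigl(|\nabla V_i|^2-|A|^2V_i^2\bigr)
=\int_M\Bigl(|\nabla f|^2-(|A|^2+2)f^2+(\curl\alpha)^2+(\dv\alpha+2f)^2\Bigr).
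\end{equation}
This is \cite[Proposition~3.1]{Carlotto}. Its short proof is recalled in Appendix~\ref{app:Identity}.

\begin{proposition}[Spectral bounds in the hemisphere]\label{pro:Hemisphere}
Let $\Sigma$ be a free boundary minimal surface in $B_{\pi/2}$ with $b=b_1(\Sigma)\geq2$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $\nu_4$ does not change sign on $\Sigma$, then $q\leq0$ on a subspace of $H^1(\Sigma)$ of dimension $b+4$.
\item If $\nu_4$ changes sign on $\Sigma$, then $q=0$ on a subspace of $H^1(\Sigma)$ of dimension $5$.
\end{enumerate}
In either case $\ind(\Sigma)\geq5$.
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:Independence}\,(i), $\nu_4$ is not identically zero. It vanishes on $\partial\Sigma$, solves $\Delta\nu_4+|A|^2\nu_4=0$ and has a sign. It is therefore a first Dirichlet eigenfunction of $q$ and has no interior zeros. Consequently
\begin{equation}\label{eqn:Dirichlet}
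q(u)\geq0\quad\text{for all }u\in H^1_0(\Sigma),\qquad\text{with equality only if }u\in\R\nu_4 .
\end{equation}

The isometry $\tau$ reverses the orientation of $M$, so the Hodge star exchanges even and odd harmonic one-forms. The harmonic one-forms $\omega$ with $\tau^*\omega=-\omega$ thus form a space of dimension $b$. Since $\nu_4$ is odd, it has mean zero on $M$, and there is an odd function $k$ with $\Delta k=-2\nu_4$. We define
\[
\mathcal V:=\bigl\{\,t(\nu_4x+\nabla k)+\omega^\sharp\ :\ t\in\R,\ \omega\text{ harmonic},\ \tau^*\omega=-\omega\,\bigr\}.
\]
For $V\in\mathcal V$ we have $V\cdot x=t\nu_4$. So $V$ determines $t$ and then $\omega$, and $\dim\mathcal V=b+1$. The components of $V$ are
\[
V_i=t\nu_4x_i+\langle t\,dk+\omega,dx_i\rangle .
\]
Hence $V_4$ is even, while $V_1,V_2,V_3$ are odd and in particular vanish on $\partial\Sigma$.

We apply \eqref{eqn:EM} with $f=t\nu_4$ and $\alpha=t\nabla k+\omega^\sharp$. Then $\curl\alpha=0$ and $\dv\alpha+2f=0$. All the integrands are even, so we may halve both sides and get
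\begin{equation}\label{eqn:key}
q(V_4)=-2t^2\int_\Sigma\nu_4^2-\sum_{i=1}^3q(V_i)\leq0,
\end{equation}
where the inequality comes from \eqref{eqn:Dirichlet}. By \eqref{eqn:kernel}, $q$ is then nonpositive on the image of the linear map
\[
\mathcal V\oplus(\R^3\times\{0\})\to H^1(\Sigma),\qquad (V,c)\mapsto V_4+c\cdot\nu .
\]
The domain has dimension $b+4$, so it remains to show that this map is injective.

Suppose that $V_4+c\cdot\nu=0$ on $\Sigma$. Then $q(V_4)=0$ by \eqref{eqn:kernel}. From \eqref{eqn:key} and \eqref{eqn:Dirichlet} we deduce that $t=0$ and that each of $V_1,V_2,V_3$ is a multiple of $\nu_4$. Thus, for some $a\in\R^3\times\{0\}$,
\[
\omega^\sharp=V=\nu_4\,a-(c\cdot\nu)\,e_4\qquad\text{on }\Sigma .
\]
The left-hand side is orthogonal to both $\nu$ and $x$. Orthogonality to $\nu$ gives $\nu_4\,(a-c)\cdot\nu=0$, so $a=c$ by Lemma~\ref{lem:Independence}\,(i). Orthogonality to $x$ then gives $(a\cdot x)\nu_4-x_4(a\cdot\nu)=0$, so $a=0$ by Lemma~\ref{lem:Independence}\,(ii). Therefore $c=0$, and $V$ vanishes on $\Sigma$ and by symmetry on $M$.

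(ii) Let $\nu_4^\pm:=\max\{\pm\nu_4,0\}\in H^1_0(\Sigma)$. Testing the equation for $\nu_4$ against these functions gives $q(\nu_4^\pm)=0$. They are nonzero on disjoint sets, so $q$ vanishes on their span. By \eqref{eqn:kernel}, $q$ vanishes on the span of $\nu_4^+,\nu_4^-,\nu_1,\nu_2,\nu_3$.

These five functions are linearly independent. Indeed, restrict a linear relation among them to each of the nonempty open sets $\{\nu_4>0\}$ and $\{\nu_4<0\}$ of $\Sigma$, and apply Lemma~\ref{lem:Independence}\,(i).
\end{proof}

\section{From the hemisphere to strictly convex caps}\label{sec:Caps}

If $R<\pi/2$, the functions $\nu_1,\nu_2,\nu_3$ no longer satisfy the boundary condition associated with $Q$, and the argument above does not apply. We show instead that surfaces of bounded index cannot degenerate as $R\to\pi/2$.

\paragraph{A priori bounds.}
The first estimate in the next proof is the standard harmonic form bound, as in \cite{ACS}.

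\begin{lemma}[Topology, area and total curvature]\label{lem:Apriori}
For every integer $I\geq1$ there exists $C(I)>0$ such that, for all $R\in[\pi/4,\pi/2]$, every free boundary minimal surface $\Sigma$ in $B_R$ with $\ind(\Sigma)\leq I$ satisfies
\[
b_1(\Sigma)+|\Sigma|+\int_\Sigma|A|^2\leq C(I).
\]
\end{lemma}

\begin{proof}
The vector fields $\alpha$ on $\Sigma$ with $\curl\alpha=\dv\alpha=0$ and $\alpha\cdot\eta=0$ on $\partial\Sigma$ form a space of dimension $b_1(\Sigma)$. For such a field, formula \eqref{eqn:pointwise} with $f=0$ and the Bochner formula give
\[
\sum_{i=1}^4\bigl(|\nabla\alpha_i|^2-|A|^2\alpha_i^2\bigr)=|\nabla\alpha|^2+K|\alpha|^2=\tfrac12\Delta|\alpha|^2 .
\]
The geodesic curvature of $\partial\Sigma$ in $\Sigma$ is $\cot R$, so on the boundary
\[
\tfrac12\partial_\eta|\alpha|^2=\langle\nabla_\alpha\alpha,\eta\rangle=-\cot R\,|\alpha|^2 .
\]
It follows that
\[
\sum_{i=1}^4Q(\alpha_i)=-2\int_\Sigma|\alpha|^2-2\cot R\int_{\partial\Sigma}|\alpha|^2<0\qquad\text{if }\alpha\neq0 .
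\]
Projecting the four components of $\alpha$ onto the sum of the negative eigenspaces of $Q$ is therefore an injective linear map. Hence $b_1(\Sigma)\leq4I$.

Next, Korevaar \cite{Korevaar} proved that the Laplace eigenvalues $0=\lambda_0<\lambda_1\leq\dots$ of a closed orientable surface of genus $g$ satisfy $\lambda_n\cdot\mathrm{Area}\leq C_0(g+1)n$, with $C_0$ a universal constant. We apply this to the intrinsic double of $\Sigma$, whose metric is a uniform limit of smooth ones. Its spectrum is the union of the Neumann and Dirichlet spectra of $\Sigma$.

Each of these two spectra has at most $I$ eigenvalues below $2$, because $Q$ is negative definite on the span of the corresponding eigenfunctions. Thus $\lambda_{2I}\geq2$, which gives $2|\Sigma|\leq C_0(4I+1)I$.

Finally, integrating $\Delta x_4=-2x_4$ yields $\sin R\,|\partial\Sigma|=2\int_\Sigma x_4\leq2|\Sigma|$. The Gauss--Bonnet formula
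\[
\int_\Sigma|A|^2=2|\Sigma|+2\cot R\,|\partial\Sigma|+4\pi\bigl(b_1(\Sigma)-1\bigr)
\]
then bounds the total curvature.
\end{proof}

\paragraph{Compactness.}
Let $\Phi_R$ be the M\"obius transformation of $\Sp^3$ that is a dilation in stereographic coordinates centred at $e_4$ and maps $B_R$ onto $B_{\pi/2}$. It converges smoothly to the identity as $R\to\pi/2$.

\begin{proposition}[Compactness as the cap tends to the hemisphere]\label{pro:Compactness}
Let $R_j\leq\pi/2$ tend to $\pi/2$, and let $\Sigma_j$ be free boundary minimal surfaces in $B_{R_j}$ with uniformly bounded index. Along a subsequence, the surfaces $\Phi_{R_j}(\Sigma_j)$ are normal graphs over a free boundary minimal surface $\Sigma$ in $B_{\pi/2}$, with defining functions that tend to zero in $C^1$. For large $j$ the surface $\Sigma_j$ is diffeomorphic to $\Sigma$ and
\begin{equation}\label{eqn:semicontinuity}
\ind(\Sigma)\leq\ind(\Sigma_j),\qquad \ind(\Sigma_j)+\nul(\Sigma_j)\leq\ind(\Sigma)+\nul(\Sigma).
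\end{equation}
\end{proposition}

\begin{proof}
We pass to subsequences without further mention. We identify $\Sigma_j$ with $\Phi_{R_j}(\Sigma_j)$. It is then a free boundary minimal surface in $(B_{\pi/2},g_j)$, where the metrics $g_j$ are conformal to the round metric and converge to it smoothly. We write $A_j$ for its second fundamental form with respect to $g_j$.

\smallskip
\emph{Step 1: curvature bounds away from finitely many points.}
By Lemma~\ref{lem:Apriori}, the measures with density $|A_j|^2$ on $\Sigma_j$ converge weakly to a finite measure. Let $S_0$ be the finite set of its atoms of mass at least $2\pi$. We claim that $|A_j|$ is uniformly bounded on compact subsets of $B_{\pi/2}\setminus S_0$. This is the curvature estimate of \cite{ChoiSchoen,FraserLi}; we recall why it needs no convexity.

If the claim fails, the curvature blows up near a point $p\notin S_0$. For large $j$, the integral of $|A_j|^2$ over a fixed small ball around $p$ is less than $3\pi$. The usual point selection and rescaling produce a complete, two-sided, nonflat minimal immersion in $\R^3$ with bounded curvature. It either has no boundary or meets a plane orthogonally along its boundary.

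After reflecting in the second case, we have a complete, orientable, nonflat minimal immersion with $\int|A|^2\leq6\pi$. This is impossible: whenever that integral is finite, it is a positive integer multiple of $8\pi$ \cite{Osserman}.

\smallskip
\emph{Step 2: the limit of the doubles.}
Orthogonality is conformally invariant, so $M_j:=\Sigma_j\cup\tau(\Sigma_j)$ is a closed, connected, embedded surface of class $C^{1,1}$ in the round sphere. Its area is uniformly bounded. By the conformal transformation law, its mean curvature tends to zero uniformly. Its second fundamental form is locally uniformly bounded away from $S:=S_0\cup\tau(S_0)$.

Hence $M_j$ converges to a stationary integral varifold. By the monotonicity formula, $M_j$ also converges in the Hausdorff distance to the support $M$ of this varifold. Near each point outside $S$, the surface $M_j$ consists of a bounded number of disjoint graphs, which converge in $C^1$ to minimal graphs. By the strong maximum principle, any two limit graphs are disjoint or coincide.

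Thus $M\setminus S$ is a properly embedded minimal surface in $\Sp^3\setminus S$ with finite area and finite total curvature. Such a surface extends across $S$ to a smooth embedded minimal surface; see \cite[Proposition~1 and the proof of Theorem~1]{ChoiSchoen}. So $M$ is a closed, connected, embedded, $\tau$-invariant minimal surface, and the convergence has a constant multiplicity $m\geq1$. Let $\nu$ be a unit normal for $M$ and set
\[
\Psi(p,s):=\cos s\;p+\sin s\;\nu(p).
\]
For some $\varepsilon>0$ this map is a diffeomorphism from $M\times(-\varepsilon,\varepsilon)$ onto its image. In these coordinates, over any compact subset of $M\setminus S$ and for large $j$, the surface $M_j$ consists of $m$ ordered graphs whose defining functions tend to zero in $C^1$.

\smallskip
\emph{Step 3: $M$ is not the equator.}
Suppose that $M=E$. Points have zero capacity, so we can remove small discs around the points of $S\cap E$, and around one further point, to obtain a connected domain $D\subset E$ whose first Dirichlet eigenvalue is less than $2$.

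The surface $M_j$ meets $E$ only orthogonally, so for large $j$ its graphs over $\overline D$ are disjoint from $E$. By symmetry, one of them lies in the interior of $\Sigma_j$. Let $D_j\subset B_{R_j}$ be its preimage under $\Phi_{R_j}$. Then $D_j\to D$ in $C^1$, so $D_j$ has first Dirichlet eigenvalue less than $2$ for large $j$.

On the other hand, $D_j$ is minimal in the round metric, and $x_4$ is a positive solution of $\Delta x_4+2x_4=0$ on it. That eigenvalue is therefore at least $2$, a contradiction.

Since $\partial\Sigma_j\neq\emptyset$, the surface $M$ meets $E$. At a common point the tangent plane of $M$ is $\tau$-invariant, so it is either orthogonal or equal to that of $E$. In the second case $M$ is locally a $\tau$-invariant graph over $E$, whence $M=E$ by analyticity. So $M$ meets $E$ orthogonally, and $\Sigma:=M\cap B_{\pi/2}$ is a free boundary minimal surface. It is connected, being the image of $M$ under folding.

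The map $\Psi$ commutes with $\tau$. It therefore sends $\Sigma\times(-\varepsilon,\varepsilon)$ onto a neighbourhood of $\Sigma$ in $B_{\pi/2}$, and it sends $\partial\Sigma\times(-\varepsilon,\varepsilon)$ into $E$.

\smallskip
\emph{Step 4: the multiplicity is one.}
The $g_j$-area of the graph of a small function $u$ over a portion of $\Sigma$ has the form $\int F_j(p,u,\nabla u)$. The integrands $F_j$ converge smoothly to the round one, whose expansion at zero is
\begin{equation}\label{eqn:expansion}
F(p,u,\nabla u)=1+\tfrac12\bigl(|\nabla u|^2-(|A|^2+2)u^2\bigr)+\text{higher order terms}.
\end{equation}
Since $Q(1)<0$, a logarithmic cutoff provides $\varphi\in C^\infty(\Sigma)$ that vanishes near $S$ and satisfies $Q(\varphi)<0$. Let $U\subset\Sigma$ be a relatively open neighbourhood of the support of $\varphi$ whose closure misses $S$.

Suppose that $m\geq2$. Then $\Sigma_j$ contains the graphs of two functions $u_j<v_j$ on $\overline U$. By minimality and the free boundary condition, both are critical for $\int F_j$ under all variations $\zeta$ with compact support in $U$. These variations need not vanish on $\partial\Sigma$. Subtracting the two weak equations, we find that $w_j:=v_j-u_j>0$ satisfies $P_j(w_j,\zeta)=0$, where
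\[
P_j(w,\zeta):=\int_U\Bigl(a_j(\nabla w,\nabla\zeta)+Y_j\cdot\nabla(w\zeta)+c_jw\zeta\Bigr).
\]
The coefficients are the averages of the second derivatives of $F_j$ along the segment from $u_j$ to $v_j$. In particular $a_j$ is symmetric. By \eqref{eqn:expansion}, $a_j$ tends to the metric of $\Sigma$, $Y_j\to0$ and $c_j\to-(|A|^2+2)$, all uniformly.

For large $j$, the choice $\zeta=\varphi^2/w_j$ gives
\[
P_j(\varphi,\varphi)=P_j(\varphi,\varphi)-P_j\Bigl(w_j,\frac{\varphi^2}{w_j}\Bigr)
=\int_Uw_j^2\,a_j\Bigl(\nabla\frac{\varphi}{w_j},\nabla\frac{\varphi}{w_j}\Bigr)\geq0 .
\]
In the limit we get $Q(\varphi)\geq0$, a contradiction. Hence $m=1$.

\smallskip
\emph{Step 5: convergence of the index forms.}
The surfaces $M_j$ converge as varifolds with multiplicity one to the smooth surface $M$, and their mean curvature tends to zero uniformly. By Allard's regularity theorem \cite{Allard}, $M_j$ is then a normal graph over all of $M$, with defining function tending to zero in $C^1$. In particular $\Sigma_j$ is the graph of a function $u_j$ over $\Sigma$.

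Let $Q_j$ be the second variation of $\int_\Sigma F_j$ at $u_j$. Its coefficients depend only on the values of $u_j$ and $\nabla u_j$, so \eqref{eqn:expansion} gives
\[
|Q_j(\zeta)-Q(\zeta)|\leq o(1)\,\|\zeta\|_{H^1(\Sigma)}^2 .
\]
At a free boundary minimal surface, the second variation of area depends only on the normal speed of the variation. For the graphs of $u_j+s\zeta$, that speed is $\zeta$ times a smooth positive function. Thus $Q_j$ has the same index and nullity as $\Sigma_j$.

The form $Q$ is negative definite on a subspace of dimension $\ind(\Sigma)$. It is $H^1$-coercive on a closed subspace of codimension $\ind(\Sigma)+\nul(\Sigma)$. Both properties pass to $Q_j$ for large $j$, which proves \eqref{eqn:semicontinuity}.
\end{proof}

\paragraph{Conclusions.}
We can now prove the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
First let $R=\pi/2$. We have $b_1(\Sigma)=\beta-1\geq2$, and $\nu_4$ has a sign by Lemma~\ref{lem:Sign}. Proposition~\ref{pro:Hemisphere}\,(i) gives a subspace of dimension $\beta+3$ on which $q\leq0$. By \eqref{eqn:q}, the form $Q$ has at least $\beta+3$ eigenvalues less than or equal to $-2$.

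Suppose next that no radius $R_0(\beta)$ has the required property. Then there are radii $R_j\to\pi/2$ and free boundary minimal surfaces $\Sigma_j\subset B_{R_j}$ with genus zero, $\beta$ boundary components and index at most $\beta+2$. Proposition~\ref{pro:Compactness} yields a surface in the hemisphere with the same topology and index at most $\beta+2$. This contradicts the case just proved.

Lastly, Lawson's surface $\xi_{2,1}$ \cite{Lawson} is invariant under the reflection through a great sphere which cuts it, along three closed curves, into two pairs of pants. Its index is seven, by a theorem of Kapouleas and Wiygul \cite{KapouleasWiygul}. This number is the sum of the indices on even and on odd functions. The odd index is at least one, because of $\nu_4$. The even index is the index of either half as a free boundary minimal surface. It is therefore at most six, and so exactly six.
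\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Four}]
Otherwise there are counterexamples $\Sigma_j\subset B_{R_j}$ with $R_j\to\pi/2$. Let $\Sigma$ be the limit given by Proposition~\ref{pro:Compactness}. It has index at most four, so $b_1(\Sigma)\leq1$ by Proposition~\ref{pro:Hemisphere}. Thus $\Sigma$ is a disc or an annulus, and so is $\Sigma_j$ for large $j$. Free boundary minimal discs in geodesic balls of space forms are totally geodesic \cite{FraserSchoenDiscs}. Hence $\Sigma$ is an annulus.

The double of $\Sigma$ is then an embedded minimal torus. By Brendle's theorem \cite{Brendle} it is congruent to the Clifford torus, the zero set in $\Sp^3$ of the quadratic form $x_1^2+x_2^2-x_3^2-x_4^2$. A reflection preserving this torus preserves the form up to sign. The sign is positive, since the form does not vanish on a whole hyperplane. So the normal to the mirror lies in one of the two eigenplanes of the form, and $\Sigma$ is congruent to
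\[
\Bigl\{\tfrac1{\sqrt2}(\cos s,\sin s,\cos t,\sin t)\ :\ s\in\R/2\pi\mathbb Z,\ t\in[0,\pi]\Bigr\}.
\]
On this annulus $\Delta+|A|^2+2=2\partial_s^2+2\partial_t^2+4$. The Neumann eigenfunctions are $e^{ins}\cos(\ell t)$ with $n\in\mathbb Z$ and integer $\ell\geq0$, and the corresponding eigenvalues of $Q$ are $2(n^2+\ell^2)-4$. Therefore $\ind(\Sigma)=4$ and $\nul(\Sigma)=2$. By \eqref{eqn:semicontinuity}, $\nul(\Sigma_j)\leq2$ for large $j$.

The Killing fields of $\Sp^3$ that preserve $B_{R_j}$ form a space of dimension three, and their normal components lie in the kernel of the index form of $\Sigma_j$. So some nonzero such field is tangent to $\Sigma_j$. It is also tangent to $\partial B_{R_j}$, hence to $\partial\Sigma_j$, and its flow preserves $\Sigma_j$. Thus $\Sigma_j$ is a rotationally symmetric annulus, contrary to its choice.
\end{proof}

\appendix

\section{The identity for the test fields}\label{app:Identity}

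We verify \eqref{eqn:EM}, following \cite{Carlotto}. Let $V=fx+\alpha$ on a minimal surface in $\Sp^3$. For a tangent vector $v$, the Euclidean derivative of $V$ splits orthogonally as
\[
D_vV=\langle\nabla f-\alpha,v\rangle\,x+(fv+\nabla_v\alpha)+A(v,\alpha)\,\nu .
\]
Since $A$ is trace-free, $|A(\cdot,\alpha)|^2=\tfrac12|A|^2|\alpha|^2$. Summing $|D_vV|^2$ over an orthonormal basis and using \eqref{eqn:basic}, we obtain the pointwise formula
\begin{equation}\label{eqn:pointwise}
\begin{aligned}
\sum_{i=1}^4\bigl(|\nabla V_i|^2-|A|^2V_i^2\bigr)
={}&|\nabla f|^2-|A|^2f^2+2f^2+2f\dv\alpha-2\langle\nabla f,\alpha\rangle\\
&+|\nabla\alpha|^2+K|\alpha|^2 .
\end{aligned}
\end{equation}
On the closed surface $M$, integration by parts and the Bochner formula give
\[
-\int_M\langle\nabla f,\alpha\rangle=\int_Mf\dv\alpha,\qquad
\int_M\bigl(|\nabla\alpha|^2+K|\alpha|^2\bigr)=\int_M\bigl((\curl\alpha)^2+(\dv\alpha)^2\bigr).
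\]
Finally,
\[
2f^2+4f\dv\alpha+(\dv\alpha)^2=(\dv\alpha+2f)^2-2f^2,
\]
and \eqref{eqn:EM} follows.

\begin{thebibliography}{99}\small

\bibitem{Allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{ACS} L.~Ambrozio, A.~Carlotto and B.~Sharp, \emph{Index estimates for free boundary minimal hypersurfaces}, Math. Ann. \textbf{370} (2018), 1063--1078.

\bibitem{Brendle} S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

\bibitem{Carlotto} A.~Carlotto, \emph{There exist no embedded index six minimal surfaces in the round three-sphere}, arXiv:2611.36543.

\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. \textbf{51} (1976), 43--55.

\bibitem{ChoiSchoen} H.~I. Choi and R.~Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985), 387--394.

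\bibitem{Devyver} B.~Devyver, \emph{Index of the critical catenoid}, Geom. Dedicata \textbf{199} (2019), 355--371.

\bibitem{EjiriMicallef} N.~Ejiri and M.~Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. \textbf{1} (2008), 223--239.

\bibitem{Filonov} N.~Filonov, \emph{On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator}, St. Petersburg Math. J. \textbf{16} (2005), 413--416.

\bibitem{FraserLi} A.~Fraser and M.~Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

\bibitem{FraserSchoenDiscs} A.~Fraser and R.~Schoen, \emph{Uniqueness theorems for free boundary minimal disks in space forms}, Int. Math. Res. Not. IMRN (2015), no.~17, 8268--8274.

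\bibitem{FraserSchoenSharp} A.~Fraser and R.~Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem{KapouleasWiygul} N.~Kapouleas and D.~Wiygul, \emph{The index and nullity of the Lawson surfaces $\xi_{g,1}$}, Camb. J. Math. \textbf{8} (2020), 363--405.

\bibitem{KKMS} M.~Karpukhin, R.~Kusner, P.~McGrath and D.~Stern, \emph{Embedded minimal surfaces in $\Sp^3$ and $\B^3$ via equivariant eigenvalue optimization}, arXiv:2402.13121.

\bibitem{KarpukhinSchulz} M.~Karpukhin and M.~B. Schulz, \emph{Index and nullity of minimal surfaces via representation theory}, arXiv:2610.03023.

\bibitem{KoShao} D.~Ko and G.~Shao, \emph{Free boundary minimal annuli in convex balls}, arXiv:2608.14679.

\bibitem{Korevaar} N.~Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. \textbf{37} (1993), 73--93.

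\bibitem{Lawson} H.~B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{Li} M.~Li, \emph{Free boundary minimal surfaces in the unit ball: recent advances and open questions}, arXiv:1907.05053.

\bibitem{Medvedev} V.~Medvedev, \emph{On free boundary minimal submanifolds in geodesic balls in $\mathbb H^n$ and $\Sp^n_+$}, Math. Z. (2025).

\bibitem{NaffZhu} K.~Naff and J.~J. Zhu, \emph{Free boundary and capillary minimal surfaces in spherical caps I: Low genus}, arXiv:2512.12877.

\bibitem{Osserman} R.~Osserman, \emph{A survey of minimal surfaces}, second edition, Dover, New York, 1986.

\bibitem{RosTwoPiece} A.~Ros, \emph{A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. \textbf{44} (1995), 841--849.

\bibitem{RosOneSided} A.~Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. \textbf{74} (2006), 69--92.

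\bibitem{Sargent} P.~Sargent, \emph{Index bounds for free boundary minimal surfaces of convex bodies}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2467--2480.

\bibitem{Savo} A.~Savo, \emph{Index bounds for minimal hypersurfaces of the sphere}, Indiana Univ. Math. J. \textbf{59} (2010), 823--837.

\bibitem{SmithZhou} G.~Smith and D.~Zhou, \emph{The Morse index of the critical catenoid}, Geom. Dedicata \textbf{201} (2019), 13--19.

\bibitem{Tran} H.~Tran, \emph{Index characterization for free boundary minimal surfaces}, Comm. Anal. Geom. \textbf{28} (2020), 189--222.

\bibitem{TranPrismatic} H.~Tran, \emph{The Morse index of prismatic free boundary minimal surfaces in the unit ball}, arXiv:2610.02078.

\bibitem{Urbano} F.~Urbano, \emph{Minimal surfaces with low index in the three-dimensional sphere}, Proc. Amer. Math. Soc. \textbf{108} (1990), 989--992.

\end{thebibliography}

\end{document}
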